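\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P_2}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}

\title[The infinitesimal model with weak selection]{A short proof of exponential convergence in the infinitesimal model with weak selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Raoul proved that, under weak and compactly supported selection, a sexually reproducing population stays close to a Gaussian, that its mean follows a differential equation, and that it converges exponentially to a steady state. We give a short, elementary proof. The selection--reproduction map preserves a compact set of Gaussian mixtures, and a one-step Wasserstein estimate holds as soon as one of the two measures compared lies in this set. No tail estimate or lower bound on the solution is needed. The proof also removes the corresponding assumptions on the initial datum, and improves the errors $1/|\ln\alpha|$ and $\sqrt\alpha$ to $\alpha$, the strength of selection.
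\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma_v$ be the centred Gaussian density of variance $v$. Let $\cP$ be the set of probability measures on $\R$ with finite second moment, $W_2$ the quadratic Wasserstein distance, and $Z_n$ the mean of $n\in\cP$. We study Fisher's infinitesimal model with fecundity selection,
\begin{equation}\label{model}
\begin{split}
\partial_t n_t(x)={}&\iint\Gamma_{\sigma^2}\Big(x-\frac{y+y'}2\Big)(1+\alpha a(y))(1+\alpha a(y'))\,n_t(dy)\,n_t(dy')\\
&-\Big(1+\alpha\int a\,dn_t\Big)^2n_t(x).
\end{split}
\end{equation}
Throughout, $\sigma>0$, and $a\in W^{2,\infty}(\R)$ is nonnegative and compactly supported. We set
\[
F(z)=\int(x-z)\,a(x)\,\Gamma_{2\sigma^2}(x-z)\,dx,
\]
a smooth function with bounded derivatives, and we fix $\bar Z$ with $F(\bar Z)=0$ and $F'(\bar Z)<0$. For a solution $(n_t)$ we write $Z_t=Z_{n_t}$, and we let $Y$ solve $Y'=F(Y)$, $Y(0)=Z_0$.

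\subsection*{Previous results}
The best known result is Raoul's \cite[Theorem 1.3]{R21}. For $R>0$, he considers $C^1$ initial densities such that
\begin{equation}\label{tails}
n_0\ge\tfrac1R\Gamma_{1/R},\qquad n_0'(-x)>n_0(-x)\ \text{ and }\ n_0'(x)<-n_0(x)\quad\text{for }x\ge R,
\end{equation}
and whose mean lies in an interval $[Z_-,Z_+]$ around $\bar Z$. This interval is defined so that $F\ge1/R$ on $[Z_-,\bar Z-\eta]$ and $F\le-1/R$ on $[\bar Z+\eta,Z_+]$, where $\eta=|F'(\bar Z)|/(4\|F''\|_\infty)$. His theorem provides $\bar\alpha,C>0$ and $\rho\in(0,1]$ such that, if $0<\alpha<\bar\alpha$ and $W_2(n_0,\Gamma_{2\sigma^2}(\cdot-Z_0))\le\rho$, then for all $t\geq0$
\begin{gather*}
|Z_t-Y(\alpha t)|\le\frac C{|\ln\alpha|},\qquad
W_2\big(n_t,\Gamma_{2\sigma^2}(\cdot-Z_t)\big)\le C\sqrt\alpha+C\rho e^{-t/8},\\
W_2(n_t,\bar n)\le Ce^{(F'(\bar Z)+C\sqrt\alpha)\alpha t}.
\end{gather*}
Here $\bar n$ is a steady state at distance $O(\sqrt\alpha)$ from $\Gamma_{2\sigma^2}(\cdot-\bar Z)$.

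We know of no other proof of this theorem. Related work concerns different models. Selection through mortality, with small variance, has been treated by a Hopf--Cole transform \cite{CGP,P}, by moments \cite{GHM} and by Hermite expansions \cite{HM}. Discrete generations with quadratic or strongly convex selection are treated in \cite{CLP,CPS,KMP}.

\subsection*{The result}

\begin{theorem}\label{main}
Let $J$ be a compact interval containing $\bar Z$ in its interior, with $(z-\bar Z)F(z)<0$ on $J\setminus\{\bar Z\}$. Let $\rho>0$ be arbitrary. There are $\bar\alpha,C>0$ such that the following holds for $0<\alpha<\bar\alpha$.

\smallskip
\noindent{\rm(a)} Equation \eqref{model} has exactly one steady state $\bar n\in\cP$ with mean in $J$. It is a mixture of Gaussians with means in $[-C,C]$ and variances in $[\sigma^2,2\sigma^2]$, and $W_2(\bar n,\Gamma_{2\sigma^2}(\cdot-\bar Z))\le C\alpha$.

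\smallskip
\noindent{\rm(b)} Let $n_0\in\cP$ satisfy $Z_0\in J$ and $w_0:=W_2(n_0,\Gamma_{2\sigma^2}(\cdot-Z_0))\le\rho$. Then for all $t\ge0$,
\begin{align}
W_2\big(n_t,\Gamma_{2\sigma^2}(\cdot-Z_t)\big)&\le w_0e^{-t/8}+C\alpha,\label{T1}\\
|Z_t-Y(\alpha t)|&\le C\alpha,\label{T2}\\
W_2(n_t,\bar n)&\le Ce^{(F'(\bar Z)+C\alpha)\alpha t}\,W_2(n_0,\bar n).\label{T3}
\end{align}
\end{theorem}

This contains Raoul's theorem. Indeed, $F'<0$ on $[\bar Z-\eta,\bar Z+\eta]$ and $F$ vanishes at infinity, so we may take $J=[Z_-,Z_+]$ and $\rho=1$. His steady state is ours by the uniqueness in (a), and $W_2(n_0,\bar n)\le\rho+|J|+C\alpha$. Part (a) also contains his existence and uniqueness results \cite[Theorem 1.1, Corollary 1.4]{R21}: for large $R$, the inequalities \eqref{tails} hold for every Gaussian in the mixture, hence for $\bar n$.

Theorem~\ref{main} improves on \cite{R21} in two ways. The initial datum need not have a density, satisfy \eqref{tails}, or have small $w_0$. All the errors are of order $\alpha$.

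\subsection*{What makes the proof shorter}
The difficulty is that multiplication by $1+\alpha a$, followed by normalisation, is not Lipschitz for $W_2$. Raoul shows in three transport lemmas that it is Lipschitz between densities satisfying \eqref{tails}. He must then propagate \eqref{tails} in time. This requires a truncated equation, uniform estimates for it, and a passage to the limit. His construction of $\bar n$ uses further tail estimates and Schauder's theorem.

We need none of these steps. Selection adds to $n$ the compactly supported measure $\alpha an$. To compare $n$ with $m$, we first align their means and then pass through an intermediate measure:
\[
n+\alpha an\ \longrightarrow\ m+\alpha an\ \longrightarrow\ m+\alpha am .
\]
The first step is controlled by convexity of $W_2^2$, for any $n$. After the Gaussian smoothing contained in reproduction, the second step requires information on the tails of $m$ only. We take for $m$ a mixture of Gaussians, so that this information is explicit. The outcome is a single inequality (Proposition~\ref{contr}), which gives existence by Banach's theorem and convergence by Gr\"onwall's lemma.

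We keep from Raoul \cite{R17,R21} the Tanaka-type inequality \eqref{tanaka} (after \cite{T}), the separation of mean and shape, and the use of convexity. Bounding a transport distance along a linear interpolation, as in Lemma~\ref{key}, is a known device; see \cite{Pe}, and \cite{NGK} for its use with Gaussian smoothing. The only facts we quote about $W_2$ are the textbook ones in the next section.

\section{Notation}

Rescaling $x$ leaves $F'(\bar Z)$ unchanged, so we assume $2\sigma^2=1$. Let $\cN(z,v)$ be the Gaussian law of mean $z$ and variance $v\geq0$. Write $\gamma$ for $\cN(0,1)$ and for its density, and $\Phi$ for its distribution function. Put $\kappa=-F'(\bar Z)>0$. Fix $L$ with $J\cup\operatorname{supp}a\subset[-L,L]$, and let
\[
\cX=\{n\in\cP:|Z_n|\le L\}.
\]
Constants $C,c>0$, and those implied by $O(\cdot)$, depend only on $a,\bar Z,J,\rho$. We always take $\alpha$ small in terms of these data.

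For a finite nonzero measure $\mu\ge0$, write $[\mu]=\mu/\mu(\R)$. For a probability measure $\mu$, let $T\mu$ be the law of $(X_1+X_2)/2$, where $X_1,X_2$ are independent with law $\gamma*\mu$. The map $T$ preserves the mean, commutes with translations, and fixes $\gamma$. Equation \eqref{model} reads
\begin{equation}\label{flow}
\partial_tn_t=\lambda(n_t)\,(Bn_t-n_t),\qquad Bn=T[n+\alpha an],\qquad\lambda(n)=\Big(1+\alpha\int a\,dn\Big)^2 .
\end{equation}
Here $1\le\lambda\le1+C\alpha$, and the steady states are the fixed points of $B$.

Recall that $W_2$ is a metric on $\cP$, that convergence for $W_2$ means weak convergence together with convergence of second moments, and that $W_2^2$ is jointly convex under mixtures \cite[Theorems 4.8 and 6.9]{V}. In particular, convolution with $\gamma$ does not increase $W_2$.

Let $w(\mu,\nu)$ be the $W_2$ distance between the centred translates of $\mu$ and $\nu$. Its square is the least variance of $X-X'$ over all couplings $(X,X')$ of $\mu$ and $\nu$, so
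\begin{equation}\label{pyth}
W_2(\mu,\nu)^2=w(\mu,\nu)^2+(Z_\mu-Z_\nu)^2 .
\end{equation}
Averaging two independent copies of a coupling halves this variance. Hence
\begin{equation}\label{tanaka}
w(T\mu,T\nu)^2\le\tfrac12W_2(\gamma*\mu,\gamma*\nu)^2 .
\end{equation}
Finally, for a finite signed measure $p$, set $\|p\|=\sup\{\int\phi\,dp:\ |\phi|\le1,\ \operatorname{Lip}\phi\le1\}$.

\section{Gaussian mixtures}

Let $\cG\subset\cX$ be the set of mixtures $\int\cN(z,v)\,\pi(dz,dv)$, where $\pi$ is a probability measure on $[-L,L]\times[\frac12,1]$.

\begin{lemma}\label{inv}
The set $\cG$ is compact for $W_2$, and $B(\cG)\subset\cG$.
\end{lemma}

\begin{proof}
The measures $\pi$ form a weakly compact set, and the mixture depends continuously on $\pi$. Let $m\in\cG$. The measure $am$ is a superposition of Dirac masses in $[-L,L]$, so $[m+\alpha am]$ is a mixture of laws $\cN(z,v)$ with $|z|\le L$ and $0\le v\le1$. Its image under $T$ is a mixture of the laws $\cN\big(\frac{z+z'}2,\frac12+\frac{v+v'}4\big)$, whose parameters lie in $[-L,L]\times[\frac12,1]$.
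\end{proof}

\begin{lemma}\label{key}
Let $m\in\cG$, and let $p_0,p_1$ be finite nonnegative measures on $[-3L,3L]$. Then
\[
W_2\big(\gamma*[m+p_0],\,\gamma*[m+p_1]\big)\le C\|p_1-p_0\| .
\]
\end{lemma}

\begin{proof}
The density $g=\gamma*m$ satisfies
\begin{gather}
\gamma(x-y)\le Cg(x)\qquad(x\in\R,\ |y|\le3L),\label{g1}\\
\int_x^\infty g\le Cg(x)\quad(x\ge0),\qquad\int_{-\infty}^xg\le Cg(x)\quad(x\le0).\label{g2}
\end{gather}
These inequalities are linear in $g$, so it suffices to check them when $g$ is the density of $\cN(z,v)$ with $|z|\le L$ and $\frac32\le v\le2$. Then \eqref{g1} follows from $\frac13(x-z)^2\le\frac12(x-y)^2+(y-z)^2$. For \eqref{g2}, use $g(x+r)\le e^{Lr-r^2/4}g(x)$ for $x,r\ge0$, and the symmetric bound.

For $\theta\in[0,1]$, let $p_\theta=(1-\theta)p_0+\theta p_1$ and $\nu_\theta=\gamma*[m+p_\theta]$. By \eqref{g1}, $\nu_\theta\le Cg$. Fix $s\in(0,1)$ and define the quantile $q=q_\theta(s)$ by $\int_{-\infty}^q\nu_\theta=s$, that is,
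\[
\int_{-\infty}^qg-s=\int\big(s-\Phi(q-y)\big)\,p_\theta(dy).
\]
By the implicit function theorem, $q$ is $C^1$ in $\theta$, and
\begin{equation}\label{dq}
(g+\gamma*p_\theta)(q)\;\partial_\theta q=\int\psi\,d(p_1-p_0),\qquad\text{where }\psi(y)=s-\Phi(q-y).
\end{equation}
Let $|y|\le3L$. Then $|\psi'(y)|\le Cg(q)$ by \eqref{g1}. Moreover,
\[
\psi(y)=\int_{-\infty}^q\big(\nu_\theta(x)-\gamma(x-y)\big)\,dx=-\int_q^\infty\big(\nu_\theta(x)-\gamma(x-y)\big)\,dx ,
\]
and the integrand is at most $Cg$ in absolute value. So \eqref{g2} gives $|\psi(y)|\le Cg(q)$, whatever the sign of $q$. Extending $\psi$ by constants outside $[-3L,3L]$, we deduce from \eqref{dq} that $|\partial_\theta q|\le C\|p_1-p_0\|$. Thus $|q_1(s)-q_0(s)|\le C\|p_1-p_0\|$ for all $s$. For $s$ uniform on $(0,1)$, the pair $(q_0(s),q_1(s))$ is a coupling of $\nu_0$ and $\nu_1$, which proves the lemma.
\end{proof}

\section{One generation}

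\begin{lemma}[Shape]\label{shape}
For $n\in\cX$ and $m\in\cG$,
\begin{align}
w(Bn,\gamma)^2&\le\tfrac34w(n,\gamma)^2+C_0\alpha^2,\label{s1}\\
w(Bn,Bm)^2&\le\tfrac34w(n,m)^2+C_0\alpha^2W_2(n,m)^2,\label{s2}
\end{align}
where $C_0$ is a constant.
\end{lemma}

\begin{proof}
Let $d=Z_n-Z_m$, and let $\tilde n$ and $p_0$ be the images of $n$ and $\alpha an$ under $x\mapsto x-d$. Then $p_0$ is supported in $[-3L,3L]$, and $T[\tilde n+p_0]$ is a translate of $Bn$. By convexity,
\[
W_2([\tilde n+p_0],[m+p_0])\le W_2(\tilde n,m)=w(n,m).
\]
For any finite $p_1\ge0$ on $[-3L,3L]$, we combine \eqref{tanaka}, the triangle inequality and Lemma~\ref{key}:
\[
w(Bn,T[m+p_1])^2\le\tfrac12\big(w(n,m)+C\|p_0-p_1\|\big)^2\le\tfrac34w(n,m)^2+C\|p_0-p_1\|^2 .
\]
The choice $m=\gamma$, $p_1=0$ gives \eqref{s1}. For \eqref{s2}, take $p_1=\alpha am$ and an optimal coupling $(X,X')$ of $n$ and $m$. If $|\phi|\le1$ and $\operatorname{Lip}\phi\le1$, then
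\begin{align*}
\int\phi\,d(p_0-p_1)&=\alpha\,\E\big[\phi(X-d)a(X)-\phi(X')a(X')\big]\\
&\le C\alpha\big(|d|+\E|X-X'|\big)\le C\alpha W_2(n,m).\qedhere
\end{align*}
\end{proof}

For $n\in\cP$, let $U$ be distributed as the centred translate of $n$. Since $T$ preserves the mean,
\begin{equation}\label{mean}
Z_{Bn}=Z_n+\alpha F_n(Z_n),\qquad\text{where }F_n(z)=\frac{\E[U\,a(z+U)]}{1+\alpha\,\E[a(z+U)]} .
\end{equation}

\begin{lemma}[Mean]\label{drift}
For $n,m\in\cP$, in the norm of $C^1([-L,L])$,
\[
\|F_n\|_{C^1}\le C,\qquad\|F_n-F_m\|_{C^1}\le Cw(n,m),\qquad\|F_n-F\|_{C^1}\le C\big(w(n,\gamma)+\alpha\big).
\]
\end{lemma}

\begin{proof}
The functions $a(z+u)$, $a'(z+u)$, $ua(z+u)$ and $ua'(z+u)$ are bounded and Lipschitz in $u$, uniformly for $|z|\le L$. Hence both expectations in \eqref{mean} are bounded in $C^1$, and they change by $O(w(n,m))$ in $C^1$ when $n$ is replaced by $m$. The denominator is at least $1$, so the first two bounds follow. For $n=\gamma$, the numerator is $F$ and the denominator is $1+O(\alpha)$ in $C^1$. Together with the second bound, this gives the third.
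\end{proof}

\begin{proposition}\label{contr}
For $n\in\cX$ and $m\in\cG$, there is $\xi$ between $Z_n$ and $Z_m$ such that
\[
W_2(Bn,Bm)^2\le\big(1+2\alpha F_m'(\xi)+C\alpha^2\big)\,W_2(n,m)^2 .
\]
\end{proposition}

\begin{proof}
Put $u=w(n,m)$ and $d=Z_n-Z_m$, so that $W_2(n,m)^2=u^2+d^2$. By \eqref{mean}, Lemma~\ref{drift} and the mean value theorem,
\[
Z_{Bn}-Z_{Bm}=d+\alpha\big(F_m(Z_n)-F_m(Z_m)\big)+O(\alpha u)=\big(1+\alpha F_m'(\xi)\big)d+O(\alpha u).
\]
We square this and bound the cross term by $C\alpha u|d|\le\frac18u^2+2C^2\alpha^2d^2$:
\[
(Z_{Bn}-Z_{Bm})^2\le\big(1+2\alpha F_m'(\xi)\big)d^2+\tfrac18u^2+C\alpha^2(u^2+d^2).
\]
Now add \eqref{s2}, and use \eqref{pyth} and $\frac78\le1+2\alpha F_m'(\xi)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\subsection*{Step 1: the steady state}
Choose $r>0$ so that $[\bar Z-r,\bar Z+r]\subset J$ and $F'\le-\kappa/2$ on this interval. The set
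\[
\cK=\{m\in\cG:\ w(m,\gamma)^2\le4C_0\alpha^2,\ |Z_m-\bar Z|\le r\}
\]
is compact and contains $\cN(\bar Z,1)$. For $m\in\cK$, Lemma~\ref{drift} gives $\|F_m-F\|_{C^1}\le C\alpha$, so by \eqref{mean}
\begin{equation}\label{ZK}
|Z_{Bm}-\bar Z|\le(1-\alpha\kappa/2)\,|Z_m-\bar Z|+C\alpha^2 .
\end{equation}
With Lemma~\ref{inv} and \eqref{s1}, this shows that $B(\cK)\subset\cK$. For $n,m\in\cK$, the factor in Proposition~\ref{contr} is at most $1-\alpha\kappa+C\alpha^2<1$. By Banach's theorem, $B$ has a fixed point $\bar n\in\cK$. Then \eqref{ZK} gives $|Z_{\bar n}-\bar Z|\le C\alpha$, and \eqref{pyth} gives $W_2(\bar n,\cN(\bar Z,1))\le C\alpha$.

\subsection*{Step 2: the flow}
We read \eqref{flow} as a differential equation for probability measures in the total variation norm. The integral formula that defines solutions in \cite{R21} is its variation-of-constants form. Since $\lambda\le2$, the equation can be written $\partial_tn=2(An-n)$, where
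\[
An=\big(1-\tfrac12\lambda(n)\big)\,n+\tfrac12\lambda(n)\,Bn
\]
is a probability measure. Equivalently, for $t,h\ge0$,
\begin{equation}\label{duh}
n_{t+h}=e^{-2h}n_t+\int_0^h2e^{-2(h-s)}An_{t+s}\,ds .
\end{equation}
The map $A$ is Lipschitz in total variation, so Picard iteration gives a unique global solution. Each application of $A$ increases the second moment by at most $L^2+\frac12$. So the Picard iterates, and hence their limit $n_t$, have second moment at most $\int x^2dn_0+(2L^2+1)t$. It now follows from \eqref{duh} that $n_t$ is continuous in $t$ for $W_2$. So is $An_t$, since $A$ preserves weak convergence with convergence of second moments.

Write $\lambda_t=\lambda(n_t)$. Taking means in \eqref{duh} gives
\begin{equation}\label{dZ}
Z_t'=\lambda_t(Z_{Bn_t}-Z_t)=\alpha\lambda_tF_{n_t}(Z_t).
\end{equation}
By its definition, $F_n\le0$ on $[L,\infty)$ and $F_n\ge0$ on $(-\infty,-L]$. A solution starting in $\cX$ therefore stays in $\cX$.

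Fix $m\in\cP$. Apply the convexity of $W_2(\cdot,m)^2$ to \eqref{duh}, let $h\downarrow0$, and apply convexity again to $An_t$. With $D^+$ denoting the upper right derivative in $t$, we obtain
\begin{equation}\label{dini}
D^+W_2(n_t,m)^2\le\lambda_t\big(W_2(Bn_t,m)^2-W_2(n_t,m)^2\big).
\end{equation}
From now on, $n_0$ is as in part (b).

\subsection*{Step 3: proof of \eqref{T1}}
By \eqref{pyth}, $w(n_t,\gamma)^2=W_2(n_t,\gamma)^2-Z_t^2$. Using \eqref{dini} and \eqref{dZ}, and then \eqref{s1} and $|Z_{Bn_t}-Z_t|\le C\alpha$, we get
\begin{align*}
D^+w(n_t,\gamma)^2&\le\lambda_t\big(w(Bn_t,\gamma)^2-w(n_t,\gamma)^2+(Z_{Bn_t}-Z_t)^2\big)\\
&\le-\tfrac14w(n_t,\gamma)^2+C\alpha^2 .
\end{align*}
Gr\"onwall's lemma gives $w(n_t,\gamma)^2\le w_0^2e^{-t/4}+C\alpha^2$, and \eqref{T1} follows.

\subsection*{Step 4: proof of \eqref{T2}}
Put $y_t=Y(\alpha t)$, which stays in $J$. The assumption on $J$ and $F'(\bar Z)<0$ imply $(z-\bar Z)F(z)\le-c(z-\bar Z)^2$ on $J$. Hence $|y_t-\bar Z|\le Ce^{-c\alpha t}$. Since $F'$ is Lipschitz,
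\begin{equation}\label{lin}
\exp\Big(\int_s^t\alpha F'(y_\tau)\,d\tau\Big)\le Ce^{-\kappa\alpha(t-s)}\qquad(0\le s\le t).
\end{equation}
Let $\delta_t=Z_t-y_t$, so that $\delta_0=0$. By \eqref{dZ}, Lemma~\ref{drift}, \eqref{T1} and Taylor's formula,
\[
\big|\delta_t'-\alpha F'(y_t)\,\delta_t\big|\le C\alpha\big(\delta_t^2+\alpha+e^{-t/8}\big).
\]
Variation of constants and \eqref{lin} give, for a constant $C_1$,
\[
|\delta_t|\le C\alpha\int_0^te^{-\kappa\alpha(t-s)}\big(\delta_s^2+\alpha+e^{-s/8}\big)\,ds\le C_1\Big(\alpha+\sup_{s\le t}\delta_s^2\Big).
\]
At a first time with $\delta_t^2=\alpha$ we would have $\sqrt\alpha\le2C_1\alpha$, which is false for small $\alpha$. So $\delta_t^2<\alpha$ for all $t$, and therefore $|\delta_t|\le2C_1\alpha$.

\subsection*{Step 5: proof of \eqref{T3}}
Apply Proposition~\ref{contr} to $n_t$ and $\bar n=B\bar n$. By Steps 1 and 4, every $\xi$ between $Z_t$ and $Z_{\bar n}$ satisfies $|\xi-\bar Z|\le C\alpha+Ce^{-c\alpha t}$. As $\|F_{\bar n}-F\|_{C^1}\le C\alpha$, it follows that $F_{\bar n}'(\xi)\le-\kappa+C\alpha+Ce^{-c\alpha t}$. Since $\lambda_t=1+O(\alpha)$, inequality \eqref{dini} yields
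\[
D^+W_2(n_t,\bar n)^2\le2\alpha\big(-\kappa+C\alpha+Ce^{-c\alpha t}\big)\,W_2(n_t,\bar n)^2 .
\]
The integral $\int_0^\infty\alpha e^{-c\alpha t}dt=1/c$ does not depend on $\alpha$, so Gr\"onwall's lemma gives \eqref{T3}.

\subsection*{Step 6: uniqueness}
Let $m\in\cP$ be a steady state with $Z_m\in J$. Since $Bm=m$, inequality \eqref{s1} gives $w(m,\gamma)^2\le4C_0\alpha^2\le\rho^2$. So \eqref{T3} applies to the constant solution $n_t=m$, and letting $t\to\infty$ gives $m=\bar n$. This completes the proof of Theorem~\ref{main}.\qed

\begin{thebibliography}{99}

\bibitem{CGP} V. Calvez, J. Garnier and F. Patout, \emph{Asymptotic analysis of a quantitative genetics model with nonlinear integral operator}, J. \'Ec. polytech. Math. 6 (2019), 537--579.

\bibitem{CLP} V. Calvez, T. Lepoutre and D. Poyato, \emph{Ergodicity of the Fisher infinitesimal model with quadratic selection}, Nonlinear Anal. 238 (2024), 113392.

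\bibitem{CPS} V. Calvez, D. Poyato and F. Santambrogio, \emph{Uniform contractivity of the Fisher infinitesimal model with strongly convex selection}, Anal. PDE 18 (2025), 1835--1874.

\bibitem{GHM} J. Guerand, M. Hillairet and S. Mirrahimi, \emph{A moment-based approach for the analysis of the infinitesimal model in the regime of small variance}, Kinet. Relat. Models (2025); arXiv:2309.09567.

\bibitem{HM} M. Hillairet and S. Mirrahimi, \emph{Analysis of the steady solutions of the Fisher's infinitesimal model; a Hilbertian approach}, arXiv:2603.01983.

\bibitem{KMP} K. A. Khudiakova, J. Maas and F. Pedrotti, \emph{$L^\infty$-optimal transport of anisotropic log-concave measures and exponential convergence in Fisher's infinitesimal model}, arXiv:2402.04151.

\bibitem{NGK} S. Nietert, Z. Goldfeld and K. Kato, \emph{Smooth $p$-Wasserstein distance: structure, empirical approximation, and statistical applications}, arXiv:2101.04039.

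\bibitem{P} F. Patout, \emph{The Cauchy problem for the infinitesimal model in the regime of small variance}, Anal. PDE 16 (2023), 1289--1350.

\bibitem{Pe} R. Peyre, \emph{Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance}, ESAIM Control Optim. Calc. Var. 24 (2018), 1489--1501.

\bibitem{R17} G. Raoul, \emph{Macroscopic limit from a structured population model to the Kirkpatrick--Barton model}, arXiv:1706.04094.

\bibitem{R21} G. Raoul, \emph{Exponential convergence to a steady state for a population genetics model with sexual reproduction and selection}, arXiv:2104.06089. Numbering refers to the revised version.

\bibitem{T} H. Tanaka, \emph{Probabilistic treatment of the Boltzmann equation of Maxwellian molecules}, Z. Wahrsch. Verw. Gebiete 46 (1978), 67--105.

\bibitem{V} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

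\end{thebibliography}

\end{document}
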